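\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\hh}{\mathbb{H}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\dq}{\mathbb{DH}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\con}{\mathscr{C}}
\newcommand{\pr}[1]{{}^{\pi}\!#1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf A short proof of the characterization of zeros\\
of slice functions over dual quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}

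\begin{document}

\maketitle

\begin{abstract}
This work gives a short, self-contained proof of the characterization, due to Gentili, Stoppato and Trinci, of the zero sets of slice functions over dual quaternions and of their conjugates, normal functions and slice products. A zero of a slice function corresponds to a linear factor of one value of its stem function. Moving a dual quaternion across this factor yields two rules, from which the whole characterization follows. The theory of zeros over quaternions is not used, and nine of the ten cases for a product are obtained at once by adding integers.
\end{abstract}

{\small\tableofcontents}


\section{Introduction}

Slice regular functions of a quaternionic variable were developed by Gentili and Struppa~\cite{GS}. Ghiloni and Perotti~\cite{GP} placed them within the larger class of \emph{slice functions} over a real alternative *-algebra, whose zeros were further investigated in~\cite{GPS}. For the algebra $\dq$ of dual quaternions, Gentili, Stoppato and Trinci~\cite{GST} obtained a complete characterization of the zero sets. It has three parts, concerning a function $f$ and its conjugate $f^c$, the normal function $N(f)$, and a slice product $f\cdot g$. These are Theorems 5.2, 5.6 and 6.4 of~\cite{GST}, in the numbering of the arXiv version. We know of no other proof of this characterization; the recent work~\cite{BS} extends the function class and leaves its zeros to a later paper.

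The proof in~\cite{GST} prepares separate formulae for conjugates, normal functions and products, by expanding them in spherical values and derivatives (Lemmas 5.1, 5.5, 6.3, Proposition 5.4 and Theorem 6.1 there). To pass from a zero of $N(f)$ to a zero of $f$, it applies the quaternionic theorem to the primal part of $f$ and lifts the resulting zero by verifying a system of trace equations. For products, it argues through ten cases.

We prove all three theorems, with all their explicit formulae, from the two rules of Lemma~\ref{lem:rules}. These rules say that, in the complexification of $\dq$, an element of the form $(\zeta-y)h$ keeps this form when it is conjugated or multiplied. The pair $y,h$ determines the zero set: $y$ is its center and the order of $h$ in $\epsilon$ is its radius. A single factorization thus gives both the position and the size of a zero set, and the expansions, the quaternionic theorem and the lifting are no longer needed.

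Several ingredients come from earlier work. The statements and the extended conjugacy map $\con$ are those of~\cite{GST}. The link between zeros and zero divisors of the complexified algebra is in~\cite[\S7]{GP}, and the description of the zeros in a sphere by means of the spherical derivative is in~\cite[\S4]{GPS} and~\cite{GST}. The elements $\zeta-y$ are scalar multiples of the idempotents that underlie the representation formula, see for instance~\cite{BW}. For polynomials, our computations amount to reduction modulo a real quadratic, as in~\cite{Niven,HSS}. Finally, using the product formula to turn a zero of $N(f)$ into a zero of $f^c$ is classical over quaternions, see~\cite[\S16]{Lam} and~\cite[Chapter 3]{GSS}. No result from these works is assumed in our proofs.

Section~\ref{sec:numbers} fixes the notation for $\dq$. Section~\ref{sec:functions} defines slice functions and proves the two rules. The characterization is established in Section~\ref{sec:zeros} for $f$, $f^c$ and $N(f)$, and in Section~\ref{sec:products} for products. Section~\ref{sec:applications}, which the main proof does not need, treats factorization.


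\section{The algebra of dual quaternions}\label{sec:numbers}

\subsection{Order and conjugacy}

Let $\dq=\hh+\epsilon\hh$, where $\hh$ is the algebra of quaternions, $\epsilon$ is central and $\epsilon^2=0$. We write $h=h_1+\epsilon h_2$ and $h^c=h_1^c+\epsilon h_2^c$, so that $(hl)^c=l^ch^c$. Taking the \emph{primal part} $h\mapsto h_1$ respects sums, products and conjugation, and $h$ is invertible exactly when $h_1\neq0$. The elements with $h^c=h$ form $\rr+\epsilon\rr$ and are therefore central. Among them are $t(h)=h+h^c$ and $n(h)=hh^c$.

\begin{definition}
We write each $h\in\dq$ as $h=\epsilon^{\nu(h)}u_h$, with $u_h$ invertible, by setting
\[(\nu(h),u_h)=\begin{cases}(0,h)&\text{if }h_1\neq0,\\ (1,h_2)&\text{if }h_1=0\neq h_2,\\ (2,1)&\text{if }h=0.\end{cases}\]
We call $\nu(h)$ the \emph{order} of $h$ and, as in~\cite{GST}, we set $\con(h,l)=u_h^{-1}l\,u_h$ for $l\in\dq$.
\end{definition}

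Clearly, $\nu(h^c)=\nu(h)$ and $\nu(hl)=\min\{2,\nu(h)+\nu(l)\}$. Moreover,
\begin{equation}\label{eq:con}
lh=h\,\con(h,l),\qquad \con(h,l)^c=\con(h,l^c),
\end{equation}
where the second equality holds because $u_h^c=n(u_h)u_h^{-1}$. The primal part of $\con(h,l)$ is
\begin{equation}\label{eq:conprimal}
\con(h_1,l_1)\ \text{ if }\nu(h)=0,\qquad \con(h,l_1)\ \text{ if }\nu(h)\geq1.
\end{equation}

\subsection{Spheres}

The set of \emph{imaginary units} is $\s=\{J\in\dq: t(J)=0,\ n(J)=1\}$. For $x=\alpha+\beta J$, with $\alpha,\beta\in\rr$ and $J\in\s$, let $\re(x)=\alpha$ and $\s_x=\alpha+\beta\,\s$. If $x$ is real, then $\s_x=\{x\}$. Otherwise,
\[\s_x=\{y\in\dq: t(y)=2\alpha,\ n(y)=\alpha^2+\beta^2\}.\]
This set is mapped into itself by $y\mapsto y^c$, by $y\mapsto y_1$ and, in view of~\eqref{eq:con}, by $y\mapsto\con(h,y)$. Its points with a given primal part $y_1$ form the \emph{tangent plane}
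\[T_{y_1}=\{y_1+\epsilon\gamma:\gamma\in\im(\hh),\ \gamma\perp\im(y_1)\}.\]

\begin{definition}
For $x\notin\rr$, the \emph{ball} with center $y\in\s_x$ and integer radius $r\geq0$ is
\[B(y,r)=\{w\in\s_x:\epsilon^r(w-y)=0\}=\begin{cases}\{y\}&\text{if }r=0,\\ T_{y_1}&\text{if }r=1,\\ \s_x&\text{if }r\geq2.\end{cases}\]
\end{definition}


\section{Slice functions and their linear factors}\label{sec:functions}

\subsection{Slice functions}

We follow the definitions of~\cite{GP,GST}. Let $\dq_\cc=\dq+\iota\,\dq$, where $\iota$ is central and $\iota^2=-1$, and identify $\cc$ with $\rr+\iota\rr$. Conjugation extends by $(a+\iota b)^c=a^c+\iota b^c$; in particular, it fixes $\iota$.

Let $D\subseteq\cc$ be symmetric about $\rr$ and let $\Omega=\{\alpha+\beta J:\alpha+\iota\beta\in D,\ J\in\s\}$. A \emph{stem function} is a map $F=F_e+\iota F_o:D\to\dq_\cc$ whose $\dq$-valued components $F_e$ and $F_o$ are, respectively, even and odd in $\beta$. It induces the \emph{slice function}
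\[f:\Omega\to\dq,\qquad f(\alpha+\beta J)=F_e(\alpha+\iota\beta)+JF_o(\alpha+\iota\beta).\]
The set of slice functions is denoted by $\mathcal S(\Omega)$ and the zero set of $f$ by $V(f)$. One recovers $F$ from $f$ through the \emph{spherical value} and (for $\beta\neq0$) the \emph{spherical derivative} at $x=\alpha+\beta J$:
\begin{align*}
f^\circ_s(x)&=\tfrac12\big(f(x)+f(x^c)\big)=F_e(\alpha+\iota\beta),\\
f'_s(x)&=(x-x^c)^{-1}\big(f(x)-f(x^c)\big)=\beta^{-1}F_o(\alpha+\iota\beta).
\end{align*}
If $F,G$ induce $f,g$, then the pointwise product $FG$ induces the \emph{slice product} $f\cdot g$, and $F^c$ induces the \emph{conjugate} $f^c$. The \emph{normal function} is $N(f)=f\cdot f^c$. Since $F_o$ vanishes at real points,
\begin{equation}\label{eq:real}
(f\cdot g)(x)=f(x)g(x),\qquad f^c(x)=f(x)^c\qquad\text{for }x\in\Omega\cap\rr.
\end{equation}
The primal parts of $F_e,F_o$ induce a quaternionic slice function $\pr f:\Omega\cap\hh\to\hh$, the \emph{primal part} of $f$. It satisfies $\pr f(w_1)=f(w)_1$ for all $w\in\Omega$, so that
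\begin{equation}\label{eq:primal}
\nu(f(w))\geq1\iff w_1\in V(\pr f).
\end{equation}

\subsection{Linear factors}

Whenever a point $x=\alpha+\beta J\in\Omega$ with $\beta>0$ is fixed, we use the abbreviations
\[\zeta=\alpha+\iota\beta,\qquad \hat f=F(\zeta),\qquad f^\circ_s=f^\circ_s(x),\qquad f'_s=f'_s(x),\qquad V_x(f)=V(f)\cap\s_x.\]
By definition, $f\mapsto\hat f$ preserves products and conjugation. The element $\zeta=\zeta^c$ is central and $1,\zeta$ is a basis of $\dq_\cc$ over $\dq$. For all $y,w\in\s_x$,
\begin{equation}\label{eq:basic}
\hat f=f(y)+(\zeta-y)f'_s,\qquad f(w)=f(y)+(w-y)f'_s,\qquad(\zeta-y)(\zeta-y^c)=0.
\end{equation}
The first two equalities follow by subtraction from $\hat f=f^\circ_s+(\zeta-\alpha)f'_s$ and $f(w)=f^\circ_s+(w-\alpha)f'_s$. The third one reads $\zeta^2-2\alpha\zeta+\alpha^2+\beta^2=0$.

\begin{lemma}\label{lem:ball}
Let $f\in\mathcal S(\Omega)$ and $y\in\s_x$. Then $f(y)=0$ if, and only if, $\hat f=(\zeta-y)h$ for some $h\in\dq$. In this case, $h=f'_s$ and $V_x(f)=B(y,\nu(h))$.
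\end{lemma}

\begin{proof}
Comparing coefficients with~\eqref{eq:basic}, we see that $\hat f=(\zeta-y)h$ means $h=f'_s$ and $f(y)=0$. Then $f(w)=\epsilon^{\nu(h)}(w-y)u_h$ for all $w\in\s_x$.
\end{proof}

The next lemma is the tool on which all that follows rests.

\begin{lemma}\label{lem:rules}
Let $y\in\s_x$, $h\in\dq$ and $\tilde y=\con(h,y^c)$. For every $g\in\mathcal S(\Omega)$,
\begin{align}
\big((\zeta-y)h\big)^c&=(\zeta-\tilde y)h^c,\tag{A}\label{A}\\
(\zeta-y)h\,\hat g&=(\zeta-y)h\,g(\tilde y).\tag{B}\label{B}
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{eq:con}, $(\zeta-y)h=h(\zeta-\tilde y^c)$. Conjugating gives~\eqref{A}. Multiplying on the right by $\hat g-g(\tilde y)=(\zeta-\tilde y)g'_s$ gives zero by~\eqref{eq:basic}, which is~\eqref{B}.
\end{proof}

\begin{corollary}\label{cor:product}
For $f,g\in\mathcal S(\Omega)$ and $w\in\s_x$, we have $(f\cdot g)(w)=f(w)\,g(\con(f(w),w))$.
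\end{corollary}

\begin{proof}
Apply~\eqref{B} three times with $y=w^c$, then compare the coefficients of $\zeta$ at the two ends:
\[(\zeta-w^c)\,(f\cdot g)(w)=(\zeta-w^c)\hat f\hat g=(\zeta-w^c)f(w)\hat g=(\zeta-w^c)f(w)\,g(\con(f(w),w)).\qedhere\]
\end{proof}


\section{Zeros of slice functions}\label{sec:zeros}

We first prove~\cite[Theorem 5.2]{GST}. Here $\hh^*=\hh\setminus\{0\}$.

\begin{theorem}\label{thm:zero}
Let $f\in\mathcal S(\Omega)$. Then $f$ and $f^c$ have the same real zeros. For $x\in\Omega\setminus\rr$, exactly one row of the following table applies, for some $y\in\s_x$.
\begin{center}
\begin{tabular}{lll}
\toprule
$V_x(f)$&$V_x(f^c)$&spherical value and derivative\\
\midrule
$\emptyset$&$\emptyset$&\\
$\{y\}$&$\{\con(f'_s,y^c)\}$&$f'_s$ is invertible and $y=\re(x)-f^\circ_s(f'_s)^{-1}$\\
$T_{y_1}$&$T_{\con(f'_s,y_1^c)}$&$f^\circ_s,f'_s\in\epsilon\hh^*$\\
$\s_x$&$\s_x$&$f^\circ_s=f'_s=0$\\
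\bottomrule
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
Real points are covered by~\eqref{eq:real}. Let $x\notin\rr$ and suppose that $f$ has a zero $y\in\s_x$. Then $\hat f=(\zeta-y)f'_s$, and Lemma~\ref{lem:ball} and rule~\eqref{A} give
\begin{equation}\label{eq:conjugate}
V_x(f)=B(y,r),\qquad V_x(f^c)=B(\con(f'_s,y^c),r),\qquad r=\nu(f'_s).
\end{equation}
Moreover, $f^\circ_s=-(y-\alpha)f'_s$, where $y-\alpha$ is invertible. In view of~\eqref{eq:conprimal}, the values $r=0,1,2$ give the last three rows. Since $(f^c)^c=f$, formula~\eqref{eq:conjugate} also shows that $f$ has a zero in $\s_x$ whenever $f^c$ has one. This gives the first row.
\end{proof}

We turn to the normal function and prove~\cite[Theorem 5.6]{GST}.

\begin{theorem}\label{thm:norm}
Let $f\in\mathcal S(\Omega)$. Then
\[V(N(f))=\bigcup_{V(f)\cap\s_x\neq\emptyset}\s_x\ \ \cup\bigcup_{\s_x\cap\hh\subseteq V(\pr f)}\s_x.\]
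For $x\in\Omega\setminus\rr$, the inclusion $\s_x\subseteq V(N(f))$ holds if, and only if, $V_x(f)$ is a singleton or $\s_x\cap\hh\subseteq V(\pr f)$.
\end{theorem}

\begin{proof}
At a real point, $N(f)(x)=n(f(x))$ vanishes exactly when $\pr f(x)=0$, in particular when $f(x)=0$. Now let $x\notin\rr$.

If $f$ has a zero $y\in\s_x$, then $\hat f\hat f^c=(\zeta-y)\,n(f'_s)\,(\zeta-y^c)=0$. If $\s_x\cap\hh\subseteq V(\pr f)$, then $f^\circ_s$, $f'_s$ and $\hat f$ are multiples of $\epsilon$, and again $\hat f\hat f^c=0$. In both cases, $\s_x\subseteq V(N(f))$.

Conversely, let $N(f)$ vanish at some $z\in\s_x$, so that $\hat f\hat f^c=(\zeta-z)h$ with $h\in\dq$. This element equals its conjugate $h^c(\zeta-z^c)$. Hence $h=h^c$ is central and $(z-z^c)h=0$. As $z-z^c$ is invertible, $h=0$ and $N(f)$ vanishes throughout $\s_x$. Unless $\s_x\cap\hh\subseteq V(\pr f)$, some value $f(w)$ with $w\in\s_x$ is invertible. By Corollary~\ref{cor:product},
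\[0=N(f)(w)=f(w)\,f^c(\con(f(w),w)),\]
so $f^c$ has a zero in $\s_x$. By Theorem~\ref{thm:zero}, $f$ has a zero $y\in\s_x$ as well. Since $f(w)=(w-y)f'_s$ is invertible, $\nu(f'_s)=0$ and $V_x(f)=\{y\}$.
\end{proof}


\section{Zeros of slice products}\label{sec:products}

As soon as one of two factors has a zero in $\s_x$, the zeros of their product form a ball whose radius is a sum of orders.

\begin{proposition}\label{prop:radius}
Let $f,g\in\mathcal S(\Omega)$, $x\in\Omega\setminus\rr$ and $y,z\in\s_x$. Set $\tilde y=\con(f'_s,y^c)$. Then
\begin{align}
V_x(f\cdot g)&=B\big(y,\ \nu(f'_s)+\nu(g(\tilde y))\big)&&\text{if }f(y)=0,\label{eq:left}\\
V_x(f\cdot g)&=B\big(y,\ \nu(f'_s)+\nu(\tilde y-z)+\nu(g'_s)\big)&&\text{if }f(y)=g(z)=0,\label{eq:both}\\
V_x(f\cdot g)&=B\big(\con(f^c(z),z),\ \nu(f^c(z))+\nu(g'_s)\big)&&\text{if }g(z)=0.\label{eq:right}
\end{align}
\end{proposition}

\begin{proof}
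By Lemma~\ref{lem:ball}, it suffices to factor $\hat f\hat g$. If $f(y)=0$, rule~\eqref{B} gives
\[\hat f\hat g=(\zeta-y)f'_s\,\hat g=(\zeta-y)f'_s\,g(\tilde y),\]
and if also $g(z)=0$, then $g(\tilde y)=(\tilde y-z)g'_s$. For~\eqref{eq:right}, set $h=f^c(z)$ and apply~\eqref{B}, then~\eqref{A}:
\[\hat f\hat g=\hat f(\zeta-z)g'_s=\big((\zeta-z^c)\hat f^c\big)^cg'_s=\big((\zeta-z^c)h\big)^cg'_s=(\zeta-\con(h,z))\,h^cg'_s.\qedhere\]
\end{proof}

Listing the possible radii yields~\cite[Theorem 6.4]{GST}, whose numbering of cases we keep.

\begin{theorem}\label{thm:product}
Let $f,g\in\mathcal S(\Omega)$. The real zeros of $f\cdot g$ are the real points of $V(f)\cup V(g)\cup(V(\pr f)\cap V(\pr g))$. For $x\in\Omega\setminus\rr$, the set $V_x(f\cdot g)$ is given by the following table, where $\tilde y=\con(f'_s,y^c)$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{rlll}
\toprule
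&$V_x(f)$&$V_x(g)$&$V_x(f\cdot g)$\\
\midrule
1.&\multicolumn{2}{l}{either is $\s_x$}&$\s_x$\\
2.&$T_{y_1}$&$T_{z_1}$&$\s_x$\\
3.&$T_{y_1}$&$\{z\}$&$\s_x$ if $z_1=\tilde y_1$; otherwise $T_{y_1}$\\
4.&$T_{y_1}$&$\emptyset$&$\s_x$ if $\tilde y_1\in V(\pr g)$; otherwise $T_{y_1}$\\
5.&$\{y\}$&$T_{z_1}$&$\s_x$ if $z_1=\tilde y_1$; otherwise $T_{y_1}$\\
6.&$\{y\}$&$\{z\}$&$\s_x$ if $z=\tilde y$; $T_{y_1}$ if $z\in T_{\tilde y_1}\setminus\{\tilde y\}$; otherwise $\{y\}$\\
7.&$\{y\}$&$\emptyset$&$T_{y_1}$ if $\tilde y_1\in V(\pr g)$; otherwise $\{y\}$\\
8.&$\emptyset$&$T_{z_1}$&$\s_x$ if $z_1\in V(\pr f^c)$; otherwise $T_{\con(\pr f^c(z_1),z_1)}$\\
9.&$\emptyset$&$\{z\}$&$T_{\con(f^c(z),z_1)}$ if $z_1\in V(\pr f^c)$; otherwise $\{\con(f^c(z),z)\}$\\
10.&$\emptyset$&$\emptyset$&$\{w\in\s_x: w_1\in V(\pr f),\ \con(f(w),w_1)\in V(\pr g)\}$\\
\bottomrule
\end{tabular}
\end{center}
The primal part $\tilde y_1$ equals $\con(f'_s,y_1^c)$ in cases 3 and 4, and $\con((\pr f)'_s(x_1),y_1^c)$ in cases 5, 6 and 7.
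\end{theorem}

\begin{proof}
At a real point, $f(x)g(x)=0$ means $\nu(f(x))+\nu(g(x))\geq2$, and the first assertion follows from~\eqref{eq:real} and~\eqref{eq:primal}. For $x\notin\rr$, the orders in Proposition~\ref{prop:radius} are read as follows.
\begin{itemize}
\item A function whose zero set in $\s_x$ is a point, a tangent plane or $\s_x$ has spherical derivative of order $0$, $1$ or $2$, respectively, by Lemma~\ref{lem:ball}.
\item The order of $\tilde y-z$ is $2$ if $z=\tilde y$, it is $1$ at the other points $z$ of $T_{\tilde y_1}$, and it is $0$ elsewhere.
\item If a function has no zeros in $\s_x$, then its value at $w\in\s_x$ has order $1$ when its primal part vanishes at $w_1$, and order $0$ otherwise, by~\eqref{eq:primal}.
\end{itemize}
With these values, \eqref{eq:both} becomes cases 2, 3, 5, 6 and~\eqref{eq:left} becomes cases 4, 7. Formula~\eqref{eq:right} becomes cases 8, 9, in which $V_x(f^c)=\emptyset$ by Theorem~\ref{thm:zero}. In case 1, the radius in~\eqref{eq:left} or~\eqref{eq:right} is at least $2$. In case 10, the two factors in Corollary~\ref{cor:product} are nonzero, so their product vanishes exactly when both have order $1$. Throughout, the primal parts of the values of $\con$ are given by~\eqref{eq:conprimal}.
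\end{proof}

The characterization is now fully proven. We add an example and a remark on the scope of the argument.

\begin{example}
Let $f(w)=w-i+\epsilon(1+k)$ and $g(w)=w+i$, and take $x=i$. Then $g(-i)=0$ and $g'_s=1$, while $f(i)=\epsilon(1+k)$ and $f^c(-i)=\epsilon(1-k)$ have order $1$. Since $(1-k)^{-1}(-i)(1-k)=-j$, formulae~\eqref{eq:left} and~\eqref{eq:right} give
\[V_i(g\cdot f)=T_{-i},\qquad V_i(f\cdot g)=T_{-j}.\]
\end{example}

\begin{remark}
In $\hh[\epsilon]/(\epsilon^m)$, for any $m\geq1$, each element can still be written as $\epsilon^{\nu(h)}u_h$ with $0\leq\nu(h)\leq m$ and $u_h$ invertible. Once such units are chosen, formulae~\eqref{eq:conjugate}--\eqref{eq:right} hold with the same proofs, although there are now $m+1$ types of balls.
\end{remark}


\section{Applications to factorization}\label{sec:applications}

\subsection{Slice regular functions}

When $D$ is open, a slice function is called \emph{slice regular} if its stem function is holomorphic. We write $p\,|\,f$ if $f=p\cdot g$ for some slice function $g$, and we set $L_y(w)=w-y$ and $\Delta_y(w)=w^2-w\,t(y)+n(y)$. Rule~\eqref{B} gives a proof of~\cite[Theorem 7.6]{GST} that avoids splitting bases.

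\begin{theorem}
Let $f$ be slice regular on $\Omega$ and let $y\in\Omega$.
\begin{enumerate}
\item $f(y)=0$ is equivalent to $L_y\,|\,f$, and it implies $\Delta_y\,|\,N(f)$.
\item For $y\notin\rr$, the inclusion $T_{y_1}\subseteq V(f)$ is equivalent to $L_y\,|\,f$ together with $\Delta_y\,|\,\pr f$.
\item For $y\notin\rr$, the inclusion $\s_y\subseteq V(f)$ is equivalent to $\Delta_y\,|\,f$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\xi$ denote the variable in $D$. For $y\notin\rr$, take $x=y$. The stem function of $\Delta_y$ is $\Delta=(\xi-\zeta)(\xi-\bar\zeta)$. A stem function vanishing at $\zeta$ also vanishes at $\bar\zeta$. Hence a holomorphic stem function $H$ is a multiple of $\Delta$ exactly when $H(\zeta)=0$, and then $H/\Delta$ extends to a holomorphic stem function. The choice $H=F$ proves statement 3.

If $f(y)=0$, then $H=(\xi-y^c)F$ vanishes at $\zeta$ by~\eqref{B}, and $G=H/\Delta$ satisfies $F=(\xi-y)G$. For a real zero $y$, take $G=F/(\xi-y)$ instead. In both cases $L_y\,|\,f$, and $FF^c=(\xi-y)(\xi-y^c)GG^c$ because $GG^c$ is central. Conversely, $L_y\,|\,f$ implies $f(y)=0$ by~\eqref{eq:real} or Corollary~\ref{cor:product}. This proves statement 1.

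Finally, let $y\notin\rr$ and $f(y)=0$. Then $T_{y_1}\subseteq V(f)$ means $\nu(f'_s)\geq1$, that is, $\hat f=(\zeta-y)f'_s$ is a multiple of $\epsilon$. This says that the stem function of $\pr f$ vanishes at $\zeta$, and statement 2 follows.
\end{proof}

\subsection{Motion polynomials}

A monic $P\in\dq[\xi]$, with $\xi$ a central indeterminate, is a \emph{motion polynomial} if $PP^c\in\rr[\xi]$. For completeness, we close with~\cite[Theorem 8.5]{GST}. Its proof below is not new: it is the remainder argument of Heged\"us, Schicho and Schr\"ocker~\cite{HSS}, which covers real and nonreal roots together.

\begin{theorem}
Let $P$ be a monic motion polynomial of degree $d>0$ such that no $\Delta_y$ with $y\in\hh$ divides the primal part $\pr P$. Then $P=(\xi-h^{(1)})\cdots(\xi-h^{(d)})$, where every $t(h^{(k)})$ and $n(h^{(k)})$ is real.
\end{theorem}

\begin{proof}
On $\rr$ we have $PP^c=|\pr P|^2\geq0$, so the real roots of $PP^c$ have even multiplicity. Thus $PP^c$ has a factor $\Delta=\Delta_y(\xi)$ with $y\in\rr+i\rr$. Write $P=\Delta S+R$, with $R=\xi b+a$. Then $\Delta$ divides $RR^c$, whence $RR^c=n(b)\Delta$. If $b_1=0$, then $n(b)=0$, so $n(a)=0$ and $a_1=0$, and $\Delta$ would divide $\pr P$. Therefore $b$ is invertible, $R=(\xi-h)b$ for some $h$, and $(\xi-h)(\xi-h^c)=\Delta$. It follows that $t(h),n(h)$ are real and that $P=(\xi-h)Q$ with $Q=(\xi-h^c)S+b$. The polynomial $Q$ is monic, $QQ^c=PP^c/\Delta$ is real, and every real divisor of $\pr Q$ divides $\pr P$. Induction on $d$ concludes the proof.
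\end{proof}


\end{document}
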